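# Autarky and the optimal ratio for $k$-submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider the problem of maximizing a non-negative $k$-submodular function given by a value oracle. For *monotone* functions the optimal approximation ratio is known to be $\frac{k}{2k-1}$. Without monotonicity, the best known guarantee for general $k$ is $\frac{k^2+1}{2k^2+1}$, so even the order of the possible advantage over $\frac12$ has been open.

We close this gap for every $k\ge5$. First, we give a randomized algorithm that achieves $\frac{k}{2k-1}$ for all non-negative $k$-submodular functions with $nk+1$ queries. Second, we improve the ratio for $k=4$ from $\frac{17}{33}$ to $\frac{\sqrt{17}-3}{2}$. Finally, we obtain the same ratios in online learning. The analysis follows a labeling that coincides with the *autarky* labeling in Kolmogorov's generalization of roof duality, and determines exactly what the local inequalities of a $k$-submodular function guarantee in one step. The optimal ratios for $k=3,4$ remain open.

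## 1 Introduction

Let $V=\{1,\dots,n\}$ be a set of nodes, let $[k]=\{1,\dots,k\}$ be a set of labels, and let

$$\mathcal B=[k]^V\qquad\qquad \mathcal D=\{0,1,\dots,k\}^V$$

The value $0$ means that a node is unlabeled. It plays the role of the value $\frac12$ in a half-integral relaxation. We write $\boldsymbol x\preceq\boldsymbol x'$ if $x_v\in\{0,x'_v\}$ for all $v$.

**Definition 1.** *Function $f:\mathcal D\to\mathbb R$ is called* $k$-submodular *if*

$$f(\boldsymbol x\sqcap\boldsymbol x')+f(\boldsymbol x\sqcup\boldsymbol x')\le f(\boldsymbol x)+f(\boldsymbol x')\qquad\forall\,\boldsymbol x,\boldsymbol x'\in\mathcal D$$

*Here $\sqcap,\sqcup$ act component-wise. They are commutative and idempotent, and for distinct $l,m\in[k]$ they satisfy $l\sqcap 0=0$, $l\sqcup0=l$ and $l\sqcap m=l\sqcup m=0$. Function $f$ is* monotone *if $\boldsymbol x\preceq\boldsymbol x'$ implies $f(\boldsymbol x)\le f(\boldsymbol x')$.*

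For $k=2$ these are the bisubmodular functions. Kolmogorov [8] showed that they are exactly the functions that arise from totally half-integral relaxations. He also explained their *persistency* property through the labeling $(\boldsymbol o\sqcup\boldsymbol s)\sqcup\boldsymbol s$, which overwrites a complete labeling $\boldsymbol o$ with a partial labeling $\boldsymbol s$. If $\boldsymbol s$ is a minimizer, then overwriting never increases the function. This is the *autarky* property.

The goal of this paper is to find how well a $k$-submodular function can be *maximized*. The same labeling is useful here: we build $\boldsymbol s$ so that overwriting an optimum with it loses little. Denote

$$c_k=\max\Big\{1-\frac1k,\ \frac{\sqrt{17}-1}{4}\Big\}\qquad\qquad \alpha_k=\frac1{1+c_k}$$

Thus $\alpha_k=\frac{k}{2k-1}$ for $k\ge5$, and $\alpha_3=\alpha_4=\frac{\sqrt{17}-3}{2}\approx0.5616$.

**Theorem 2.** *Let $k\ge3$. There is a randomized algorithm that, given a value oracle for a $k$-submodular function $f:\mathcal D\to\mathbb R_{\ge0}$, returns $\boldsymbol s\in\mathcal B$ with $\mathbb E f(\boldsymbol s)\ge\alpha_k\max f$. It makes $nk+1$ queries and solves at most $n$ linear programs with $k$ variables and $O(k^2)$ constraints.*

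For $k\ge5$ this is optimal, by the following recent result of Chen.

**Theorem 3** ([2])**.** *For every fixed $k\ge2$ and $\varepsilon>0$, a randomized algorithm with ratio $\frac k{2k-1}+\varepsilon$ for non-negative monotone $k$-submodular functions needs exponentially many queries.*

Hence, with five or more labels, monotonicity does not affect the optimal ratio. We do not settle the cases $k=3,4$, where the upper bounds are $\frac35$ and $\frac47$. We do show that $c_k$ is the best constant for the one-step inequality used in the analysis (section 3). The extension to online learning is given in section 4.

### 1.1 Applications

Maximization of $k$-submodular functions models the assignment of one of several types to each item. Examples include placing sensors of different kinds, selecting features for several predictors, and seeding a network with several topics [12, 9].

Monotonicity is easily lost in such models. Suppose that we add to a monotone objective a unary term that penalizes one label of a node and rewards each of its other labels by at least as much. The function stays $k$-submodular, but it need not stay monotone. Theorem 2 shows that for $k\ge5$ such terms do not lower the achievable ratio, as long as the objective is non-negative.

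### 1.2 Related work

**Half-integral relaxations** Following [8], Huber and Kolmogorov [5] introduced $k$-submodular functions under this name. Iwata, Wahlström and Yoshida [7] used them as persistent relaxations in parameterized algorithms. Three tools used here have counterparts in [8]: the autarky labeling (proposition 12 there), the description of bisubmodularity by local inequalities (proposition 10 there), and the use of cardinality-dependent functions as examples.

**Maximization** Singh, Guillory and Bilmes [12] initiated the study of bisubmodular maximization. Ward and Živný [14] gave constant-factor algorithms for all $k$, adapting the double greedy method of Buchbinder et al. [1]. For $k=2$ the ratio $\frac12$ is achievable and optimal [14, 6, 3].

Iwata, Tanigawa and Yoshida [6] obtained $\frac12$ for all non-negative functions and $\frac k{2k-1}$ for monotone ones. They proved an upper bound of $\frac{k+1}{2k}$, which Chen [2] improved to theorem 3.

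The closest earlier work is by Oshima [10], who achieved $\frac{k^2+1}{2k^2+1}$ for $k\ge3$ and $\frac{\sqrt{17}-3}2$ for $k=3$. To our knowledge these are the best previous guarantees without monotonicity. For $k=3$ our ratio equals his.

| $k$ | previous ratio [10] | this paper | upper bound [2] |
|---|---|---|---|
| $3$ | $0.5616$ | $0.5616$ | $0.6$ |
| $4$ | $0.5152$ | $0.5616$ | $0.5714$ |
| $5$ | $0.5098$ | $5/9$ | $5/9$ |
| $k\ge5$ | $\frac12+\frac1{4k^2+2}$ | $\frac12+\frac1{4k-2}$ | $\frac12+\frac1{4k-2}$ |

The randomized greedy scheme of section 2, including its analysis along the autarky labeling, is due to [14, 6] and was also used in [10]. Our contribution is theorem 5, which supplies the probabilities.

**Online learning** Roughgarden and Wang [11] gave a no-regret version of the double greedy method. Soma [13] extended it to $k$-submodular functions, with ratio $\frac12$ in general and $\frac k{2k-1}$ in the monotone case. Section 4 follows his reduction.

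## 2 Autarky and the greedy algorithm

For a labeling $\boldsymbol x$ with $x_v=0$, let $\Delta_{v,l}f(\boldsymbol x)$ be the change in $f$ when node $v$ receives label $l$. The local characterization of bisubmodularity extends to $k$ labels as follows.

**Lemma 4** ([14])**.** *For $k\ge2$, function $f$ is $k$-submodular if and only if*

*(a) $\Delta_{v,l}f(\boldsymbol x)\ge\Delta_{v,l}f(\boldsymbol x')$ whenever $\boldsymbol x\preceq\boldsymbol x'$ and $x'_v=0$;*

*(b) $\Delta_{v,l}f(\boldsymbol x)+\Delta_{v,m}f(\boldsymbol x)\ge0$ whenever $x_v=0$ and $l\ne m$.*

Call a vector $\boldsymbol y\in\mathbb R^k$ *admissible* if $y_l+y_m\ge0$ for all $l\neq m$. For such a vector define

$$\mathcal A(\boldsymbol y)=\{\boldsymbol a\in\mathbb R^k\mid \boldsymbol a\text{ is admissible and }\boldsymbol a\le\boldsymbol y\}$$

The main technical result is the following.

**Theorem 5.** *Let $k\ge3$ and let $\boldsymbol y\in\mathbb R^k$ be admissible. There is a probability vector $\boldsymbol p\in\mathbb R^k$ such that*

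$$a_i-\boldsymbol p\cdot\boldsymbol a\ \le\ c_k\,\boldsymbol p\cdot\boldsymbol y\qquad\forall\, i\in[k],\ \boldsymbol a\in\mathcal A(\boldsymbol y)\tag1$$

*It can be found from a linear program with $k$ variables and $O(k^2)$ constraints.*

We prove theorem 5 in the next section. The algorithm starts with $\boldsymbol s^0=\boldsymbol0$ and does the following for $v=1,\dots,n$:

1. Compute $y_l=\Delta_{v,l}f(\boldsymbol s^{v-1})$ for $l\in[k]$. This vector is admissible by lemma 4(b).
2. Find a vector $\boldsymbol p$ that satisfies (1).
3. Obtain $\boldsymbol s^v$ from $\boldsymbol s^{v-1}$ by giving node $v$ a label drawn from $\boldsymbol p$.

The output is $\boldsymbol s=\boldsymbol s^n$.

*Proof of theorem 2.* By lemma 4(b), an unlabeled node can always be labeled without decreasing $f$. Hence $f$ has a maximizer $\boldsymbol o\in\mathcal B$. Consider the autarky labelings

$$\boldsymbol z^v=(\boldsymbol o\sqcup\boldsymbol s^v)\sqcup\boldsymbol s^v$$

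Labeling $\boldsymbol z^v$ agrees with $\boldsymbol s^v$ on nodes $1,\dots,v$ and with $\boldsymbol o$ on the other nodes. In particular, $\boldsymbol z^0=\boldsymbol o$ and $\boldsymbol z^n=\boldsymbol s$.

Condition on $\boldsymbol s^{v-1}$. Let $\boldsymbol x$ be obtained from $\boldsymbol z^{v-1}$ by unlabeling node $v$, and put $a_l=\Delta_{v,l}f(\boldsymbol x)$ and $i=o_v$. Since $\boldsymbol s^{v-1}\preceq\boldsymbol x$, lemma 4 gives $\boldsymbol a\in\mathcal A(\boldsymbol y)$. We have

$$\mathbb E\big[f(\boldsymbol z^{v-1})-f(\boldsymbol z^v)\big]=a_i-\boldsymbol p\cdot\boldsymbol a\qquad\qquad\mathbb E\big[f(\boldsymbol s^v)-f(\boldsymbol s^{v-1})\big]=\boldsymbol p\cdot\boldsymbol y\tag2$$

Apply (1), remove the conditioning and sum over $v$. This yields

$$f(\boldsymbol o)-\mathbb Ef(\boldsymbol s)\le c_k\big(\mathbb Ef(\boldsymbol s)-f(\boldsymbol 0)\big)\le c_k\,\mathbb Ef(\boldsymbol s)$$

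as required. The algorithm queries $f(\boldsymbol 0)$ and $k$ further values per node. □

## 3 Choosing a label

This section is devoted to the proof of theorem 5. We write $c=c_k$ and $r^+=\max\{r,0\}$.

**Vectors with a negative entry** Suppose that $y_k<0$. Then $y_l>0$ for all $l<k$. Every $\boldsymbol a\in\mathcal A(\boldsymbol y)$ has $a_k<0$, and therefore $a_l>0$ for $l<k$.

Put $p_k=0$ and $p_l=(1-\lambda/y_l)^+$ for $l<k$, where $\lambda>0$ is chosen so that the entries sum to $1$. Such a $\lambda$ exists because $k-1\ge2$, and it can be found by sorting.

For $i=k$ the left side of (1) is negative. For $i<k$ it is at most $y_i(1-p_i)\le\lambda$. By convexity of $r\mapsto r/(1-r)$,

$$\boldsymbol p\cdot\boldsymbol y=\lambda\sum_{l<k}\frac{p_l}{1-p_l}\ge\lambda\,\frac{k-1}{k-2}$$

Since $c\ge\frac{k-2}{k-1}$, inequality (1) holds. From now on we assume that $\boldsymbol y\ge\boldsymbol0$.

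**Scenarios** The difficulty is that $\boldsymbol a$ may have a negative entry even though $\boldsymbol y$ does not. By admissibility, such an entry forces *all* other entries to be positive. We now record this trade-off.

A *scenario* is a triple $(i,j,b)$, where $i\ne j$ are labels and $b\in\{0,\beta_j\}$ with $\beta_j=\min_{l\ne j}y_l$. Its *loss* is the affine function

$$\ell_{i,j,b}(\boldsymbol p)=(y_i-b)(1-p_i)+2b\,p_j$$

Note that $0\le b\le y_l$ for all $l\ne j$, and in particular $b\le y_i$.

**Lemma 6.** *For every probability vector $\boldsymbol p$, label $i$ and $\boldsymbol a\in\mathcal A(\boldsymbol y)$, there is a scenario $(i,j,b)$ with $a_i-\boldsymbol p\cdot\boldsymbol a\le\ell_{i,j,b}(\boldsymbol p)$.*

*Proof.* If $a_l\ge0$ for all $l\ne i$, then $a_i-\boldsymbol p\cdot\boldsymbol a\le y_i(1-p_i)$, and we take $b=0$.

Otherwise $a_j=-b<0$ for some $j\ne i$. Then $b\le a_l\le y_l$ for all $l\ne j$, so $b\le\beta_j$ and

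$$a_i-\boldsymbol p\cdot\boldsymbol a\le y_i(1-p_i)+bp_j-b(1-p_i-p_j)=(y_i-b)(1-p_i)+2bp_j$$

The right side is affine in $b$, so it is largest at $b=0$ or $b=\beta_j$. □

It thus suffices to find a probability vector with $\ell_{i,j,b}(\boldsymbol p)\le c\,\boldsymbol p\cdot\boldsymbol y$ for all scenarios. This is the linear program in theorem 5. To prove that it is feasible we need one numerical inequality, whose proof is given in Appendix A.

**Lemma 7.** *Let $k\ge3$, and let $w_1\ge\dots\ge w_k\ge0$ satisfy $\sum_l w_l\le1/c_k$. Put $u_l=\frac{w_l}{1+w_l}$, $m_1=u_2$, and $m_l=u_1$ for $l\ge2$. Then*

$$\sum_{l=1}^k w_l\max\{1-u_l,\ 2m_l\}\le1\tag3$$

**Feasibility** By the minimax theorem, it suffices to consider an arbitrary distribution over scenarios $(i,j,b)$ and to find a probability vector $\boldsymbol p$ with

$$\mathbb E\,\ell_{i,j,b}(\boldsymbol p)\le c\,\boldsymbol p\cdot\boldsymbol y\tag4$$

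Let $\pi_l=\Pr[i=l]$, and rename the labels so that $\pi_1\ge\dots\ge\pi_k$. Put $w_l=\pi_l/c$, and define $u_l,m_l$ as in lemma 7. Note that $u_l=w_l(1-u_l)$, and that $m_l$ is the largest value of $u_j$ over $j\ne l$.

Denote $\kappa=1-\sum_lu_l$. Subtracting $\sum_l u_l$ from both sides of (3) and multiplying by $c$, we get

$$\sum_l\pi_l\,(2m_l+u_l-1)^+\le c\,\kappa\tag5$$

In particular, $\kappa\ge0$. We will obtain $\boldsymbol p$ by adding mass $\kappa$ to $\boldsymbol u$.

Let $\theta=(1-u_1)/2$. Call label $1$ *heavy*, and call label $2$ heavy if $u_2>\theta$. All other labels are *light*. Every light label has $u_l\le\theta$: for $l\ge3$ this follows from $2u_l\le u_2+u_l\le1-u_1$. Choose a probability vector $\boldsymbol p$ with

$$p_l=u_l\ \text{ for heavy }l,\qquad\qquad u_l\le p_l\le\theta\ \text{ for light }l$$

This is possible because the lower bounds sum to $1-\kappa\le1$, while the upper bounds for labels $1,2,3$ already sum to at least $u_1+2\theta=1$.

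Let $\eta$ be the smallest value of $y_l$ over light labels. The added mass lies on light labels, and $cu_l=\pi_l(1-u_l)$. Therefore

$$c\,\boldsymbol p\cdot\boldsymbol y\ \ge\ \sum_l\pi_l(1-u_l)y_l+c\,\kappa\,\eta\tag6$$

Now consider a scenario $(i,j,b)$. Since $p_i\ge u_i$ and $b\le y_i$,

$$\ell_{i,j,b}(\boldsymbol p)\le(1-u_i)y_i+b\,(2p_j+u_i-1)$$

There are two cases for the last term.

- If $j$ is light, then $2p_j+u_i-1\le2\theta+u_1-1=0$.
- If $j$ is heavy, then $p_j=u_j\le m_i$. Also $b\le\eta$, because $b\le y_l$ for every light $l$.

In both cases the last term is at most $\eta\,(2m_i+u_i-1)^+$. Taking expectations and applying (5) gives

$$\mathbb E\,\ell_{i,j,b}(\boldsymbol p)\le\sum_l\pi_l(1-u_l)y_l+c\,\kappa\,\eta$$

Together with (6), this proves (4) and completes the proof of theorem 5. □

**Remark 1** The constant $c_k$ in theorem 5 cannot be lowered for any $k\ge3$. For $\boldsymbol y=(1,\dots,1)$, let $i$ be a label with $p_i\le1/k$, and let $\boldsymbol a$ be the $i$-th unit vector. This forces a constant of at least $1-1/k$.

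Next, let $c_0=\frac{\sqrt{17}-1}4$, $b=2c_0-1$ and $\boldsymbol y=(1,1,b,\dots,b)$. Consider $i=1$ with $\boldsymbol a=(1,-b,b,\dots,b)$, and $i=2$ with $\boldsymbol a=(-b,1,b,\dots,b)$. The average of the two left sides of (1) is

$$\tfrac{1+b}2(p_1+p_2)+(1-b)(1-p_1-p_2)$$

Since $2c_0^2+c_0=2$, this equals $c_0\,\boldsymbol p\cdot\boldsymbol y$ for every $\boldsymbol p$. This limits only inequality (1); it is not an oracle lower bound.

## 4 Online maximization

Let $f_1,\dots,f_T:\mathcal D\to[0,1]$ be $k$-submodular functions fixed in advance. In round $\tau$ the learner chooses a labeling $\boldsymbol s_\tau$, and only then receives an oracle for $f_\tau$.

**Theorem 8.** *For $k\ge3$ there is a randomized learner with*

$$\mathbb E\sum_\tau f_\tau(\boldsymbol s_\tau)\ \ge\ \alpha_k\max_{\boldsymbol x}\sum_\tau f_\tau(\boldsymbol x)-O\big(n\sqrt{T\log k}\big)$$

*In each round it makes $nk+1$ queries and solves $O(nk)$ linear programs of size polynomial in $k$.*

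*Proof.* For an admissible $\boldsymbol y\in[-1,1]^k$ define

$$L_i(\boldsymbol p,\boldsymbol y)=\max_{\boldsymbol a\in\mathcal A(\boldsymbol y)}(a_i-\boldsymbol p\cdot\boldsymbol a)-c_k\,\boldsymbol p\cdot\boldsymbol y$$

Here $\mathcal A(\boldsymbol y)\subseteq[-1,1]^k$, so $|L_i|\le3$.

We claim that for every probability vector $\boldsymbol q$ there is a probability vector $\boldsymbol p$ such that

$$\sum_iq_iL_i(\boldsymbol p,\boldsymbol y)\le0\qquad\text{for all admissible }\boldsymbol y\in[-1,1]^k\tag7$$

Consider the game in which one player picks $\boldsymbol p$, and the other picks a tuple $(\boldsymbol y,\boldsymbol a^1,\dots,\boldsymbol a^k)$ with $\boldsymbol a^i\in\mathcal A(\boldsymbol y)$. The payoff is $\sum_iq_i(a^i_i-\boldsymbol p\cdot\boldsymbol a^i)-c_k\,\boldsymbol p\cdot\boldsymbol y$. It is affine in each player's choice, and both players choose from polytopes.

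By theorem 5, every tuple has a response with payoff at most $0$. The minimax theorem gives (7). Dualizing the second player's problem yields a linear program for $\boldsymbol p$.

Each node $v$ runs its own copy of the exponential weights algorithm [4] over $[k]$. In round $\tau$ this copy proposes $\boldsymbol q^\tau$. The node computes $\boldsymbol p^\tau$ from (7) and draws its label from $\boldsymbol p^\tau$, independently of the other nodes.

When $f_\tau$ is revealed, the node computes $y^\tau_l=\Delta_{v,l}f_\tau(\boldsymbol s^{v-1}_\tau)$, where $\boldsymbol s_\tau^{v-1}$ keeps the labels of the first $v-1$ nodes. It passes the rewards $L_i(\boldsymbol p^\tau,\boldsymbol y^\tau)$ to its copy. The regret bound for exponential weights and (7) give, for every $i$,

$$\sum_\tau L_i(\boldsymbol p^\tau,\boldsymbol y^\tau)\le\sum_\tau\sum_lq_l^\tau L_l(\boldsymbol p^\tau,\boldsymbol y^\tau)+O(\sqrt{T\log k})\le O(\sqrt{T\log k})$$

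Let $\boldsymbol o\in\mathcal B$ maximize the $k$-submodular function $\sum_\tau f_\tau$. Equations (2) hold in each round, conditionally on earlier rounds and on $\boldsymbol s_\tau^{v-1}$. Summing them over nodes and rounds, with $i=o_v$ at node $v$, we get

$$\sum_\tau f_\tau(\boldsymbol o)-(1+c_k)\,\mathbb E\sum_\tau f_\tau(\boldsymbol s_\tau)\le O(n\sqrt{T\log k})$$

Dividing by $1+c_k$ proves the theorem. □

## 5 Conclusions and future work

We showed that $\frac k{2k-1}$ is the optimal ratio for maximizing non-negative $k$-submodular functions whenever $k\ge5$. A label can be harmful only if every other label of the same node is useful. With five or more labels, randomization turns this into enough gain to cover the harm.

The main remaining question concerns $k=3$ and $k=4$. By remark 1, progress there needs more than inequality (1) applied at each node. A second question is whether the ratio of theorem 2 can be achieved deterministically.

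## Appendix A: Proof of lemma 7

Denote the left side of (3) by $S$, and let $W=\sum_lw_l$. Put $C=\frac{1+\sqrt{17}}4$. Then

$$W\le\frac k{k-1},\qquad W\le C<1.3,\qquad 2C^2=C+2$$

We will use the identities $w_l(1-u_l)=u_l$ and $w_l=\frac{u_l}{1-u_l}$.

**Case 1: $2u_1+u_2\le1$.** Here $2m_l\le1-u_l$ for all $l$. By concavity of $r\mapsto r/(1+r)$,

$$S=\sum_lu_l\le\frac{kW}{k+W}\le1$$

In the remaining cases $2u_1+u_2>1$. Consequently $u_1>\frac13$, and the second term of $S$ equals $2u_1w_2$.

**Case 2: $u_1\ge\frac12$.** Now $1\le w_1<1.3$, so $u_1<0.57$. Also $R=W-w_1$ satisfies $u_2\le R\le1.3-w_1\le0.3$.

The first term of $S$ is $\max\{u_1,2w_1u_2\}$. It is at most $0.6$, because $2w_1(1.3-w_1)\le0.6$ for $w_1\ge1$. Since $2u_1\ge1$, the other terms sum to $2u_1R<0.35$. Hence $S<1$.

In the last two cases $u_1<\frac12$. Each term with $l\ge3$ is then at most $w_l$, so

$$S\le w_1\max\{1-u_1,2u_2\}+2u_1w_2+(C-w_1-w_2)\tag8$$

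**Case 3: $u_1<\frac12$ and $u_1+2u_2\le1$.** Write $u=u_1$. The first term in (8) equals $u$. From $u_2>1-2u$ we get $w_2>\frac{1-2u}{2u}$. Therefore

$$S\le C-(w_1-u)-(1-2u)w_2\le C-\left[\frac{(2u)^2}{4-4u}+\frac{(1-2u)^2}{2u}\right]\le C-\frac1{4-2u}$$

where the last step is the Cauchy–Schwarz inequality. Since $u>\frac13$, we obtain $S\le C-0.3<1$.

**Case 4: $u_1<\frac12$ and $u_1+2u_2>1$.** Let $\sigma=w_1+w_2$ and $P=w_1w_2\le\sigma^2/4$. We have

$$w_1u_2+u_1w_2=\frac{P(2+\sigma)}{1+\sigma+P}\le\frac{\sigma^2}{2+\sigma}$$

because the middle expression is increasing in $P$. Thus (8) gives

$$S\le Q(\sigma),\qquad\text{where}\quad Q(\sigma)=\frac{2\sigma^2}{2+\sigma}-\sigma+C$$

Since $u_1\ge u_2$, we have $u_1+u_2\ge\frac23(u_1+2u_2)>\frac23$. By convexity of $r\mapsto r/(1-r)$, this implies $\sigma>1$. Also $\sigma\le C$.

Function $Q$ is convex, with $Q(1)=C-\frac13<1$ and $Q(C)=\frac{2C^2}{2+C}=1$. Hence $S\le1$. □

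## Appendix B: Cardinality-dependent functions and theorem 3

Theorem 3 is due to Chen [2]. We include a short proof so that the optimality claim can be checked here, and claim no novelty for it. It uses a cardinality-dependent function, as in [8], together with a hidden labeling, as in [6, 2].

Fix $\delta\in(0,1)$. For $r,d\ge0$ with $t=r+d\le1$, put $m=\frac k{k-1}d+\delta$ and $\mu=\min\{t,m\}$. Define

$$G(t)=\int_0^t(1-\xi)^{1-1/k}\,d\xi\qquad\qquad F(r,d)=G(\mu)+(t-\mu)G'(\mu)$$

Differentiating separately in the regions $t\le m$ and $t\ge m$ gives

$$\partial_rF=(1-\mu)^{1-1/k}\qquad\qquad\partial_dF=(1-t)(1-\mu)^{-1/k}$$

where the second expression is read as $0$ when $\mu=1$. Both derivatives are continuous and lie in $[0,1]$.

Both are also non-increasing in $r$ and in $d$. The only case that needs checking is the dependence of $\partial_dF$ on $d$ when $m<t<1$. There its logarithmic derivative is

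$$-\frac1{1-t}+\frac1{(k-1)(1-m)}\le0$$

For $\boldsymbol o\in\mathcal B$ let $f_{\boldsymbol o}(\boldsymbol x)=F(r,d)$, where $rn$ nodes have $x_v=o_v$ and $dn$ nodes have $x_v\notin\{0,o_v\}$. Each marginal value of $f_{\boldsymbol o}$ is an integral of $\partial_rF$ or $\partial_dF$ over a segment of length $1/n$. By lemma 4, $f_{\boldsymbol o}$ is monotone and $k$-submodular. Its values lie in $[0,1]$, and $f_{\boldsymbol o}(\boldsymbol o)=F(1,0)\ge(1-\delta)^2$.

Choose $\boldsymbol o$ uniformly at random. The condition $t\le m$ is equivalent to $r\le t/k+\delta(k-1)/k$. By Hoeffding's inequality, for any fixed $\boldsymbol x$ it fails with probability at most $e^{-\delta^2n/2}$. When it holds, $f_{\boldsymbol o}(\boldsymbol x)=G(t)$, which does not depend on $\boldsymbol o$.

Consider an algorithm that makes $N$ queries. Fix its random bits and run it on the function $G(t)$. Except with probability $(N+1)e^{-\delta^2n/2}$, function $f_{\boldsymbol o}$ agrees with $G(t)$ on all queries of this run and on its output. The expected value of the algorithm on $f_{\boldsymbol o}$ is therefore at most

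$$G(1)+(N+1)e^{-\delta^2n/2},\qquad\text{where}\quad G(1)=\frac k{2k-1}$$

Taking $\delta$ small in terms of $\varepsilon$ proves theorem 3. □
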